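# Canonical efficient trees of tangles for quasi-submodular order functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht and Kneip proved that the profiles of a structurally submodular separation system can be distinguished by a canonical nested set. Their theorem treats one order at a time and says nothing about efficiency. The canonical theorem of Diestel, Hundertmark and Lemanczyk treats all orders efficiently, but needs a submodular order function and robustness. We prove a common generalisation. Suppose the order function satisfies $f(a\wedge b)\le f(a)$ or $f(a\vee b)\le f(b)$ for all $a,b$. Then every set of profiles that is efficiently distinguished by some nested set is efficiently distinguished by a canonical one. No robustness is assumed, and for robust profiles such a nested set always exists. The theorem fails as soon as one further pattern of the four orders is permitted. In particular, the theorem of Elbracht, Kneip and Teegen on compatible sequences cannot be made canonical.

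## 1. Definitions

All separation systems in this paper are finite.

A *universe* is a finite lattice $U$ with an order-reversing involution $a\mapsto a^*$. Its elements are *separations*, and the pairs $\{a,a^*\}$ are *unoriented separations*. The basic example is the set of subsets of a finite set, with complementation. We write
$$a\perp b\iff a\le b^*,\qquad a\setminus b:=a\wedge b^*.$$
The relation $\perp$ is symmetric. Separations $a,b$ are *nested* if $a$ is comparable with $b$ or with $b^*$; otherwise they *cross*. Their *corners* are $a\wedge b$, $a\wedge b^*$, $a^*\wedge b$ and $a^*\wedge b^*$. A set is nested if its elements are pairwise nested.

A set $S=S^*\subseteq U$ is *structurally submodular* if it contains $a\wedge b$ or $a\vee b$ whenever $a,b\in S$.

An *order function* is a map $f\colon U\to\mathbb R$ with $f(a)=f(a^*)$. It is *submodular* if $f(a\wedge b)+f(a\vee b)\le f(a)+f(b)$ for all $a,b$. Put $U_k=\{a: f(a)<k\}$. A *profile* is a set $P\subseteq U_k$, for some $k$, that contains $a$ or $a^*$ for every $a\in U_k$ and satisfies:

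- **(C)** if $a,b\in P$ and $a\perp b$, then $a=b$;
- **(P)** if $a,b\in P$, then $(a\wedge b)^*\notin P$.

This is the definition of [9] with the partial order reversed, so $a\in P$ can be read as "$P$ lies in $a$". By (P), no profile contains both $a$ and $a^*$. We say that $P$ *orients* $a$ if it contains one of them.

Profiles $P,Q$ are *distinguishable* if some $a\in P$ has $a^*\in Q$, or equivalently if neither contains the other. Let $\kappa(P,Q)$ be the least order of such an $a$, and put
$$D(P,Q)=\{a\in P: a^*\in Q,\ f(a)=\kappa(P,Q)\}.$$
Thus $D(Q,P)=D(P,Q)^*$. For a set $\mathcal P$ of profiles, let $\mathcal D(\mathcal P)$ be the set of all $D(P,Q)$ with $P,Q\in\mathcal P$ distinguishable, and let $E(\mathcal P)=\bigcup\mathcal D(\mathcal P)$.

An *efficient tree* for $\mathcal P$ is a nested set $T=T^*\subseteq E(\mathcal P)$ that meets every member of $\mathcal D(\mathcal P)$.

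## 2. Previous and new results

Trees of tangles go back to Robertson and Seymour [15], and canonical constructions for graphs to Carmesin, Diestel, Hundertmark and Stein [3]. The main results for profiles of finite abstract separation systems are the following.

| Result | Hypothesis | All orders, efficient | Canonical |
|---|---|---|---|
| Diestel–Hundertmark–Lemanczyk [7, Thm 3.6] | submodular $f$, robust $\mathcal P$ | yes | yes |
| Diestel–Erde–Weißauer [6, Thm 6] | one structurally submodular system | no | no |
| Elbracht–Kneip [9, Thms 2, 3] | one structurally submodular, or $\mathcal P$-submodular, system | no | yes |
| Elbracht–Kneip–Teegen [10, Thm 1.4] | compatible sequence of structurally submodular systems, robust $\mathcal P$ | yes | no |

Under a stronger uncrossing hypothesis, [10] also obtains canonical trees, for instance for clique and circle separations. Carmesin and Kurkofka [4] give a one-step canonical construction for submodular order functions. Other work goes in directions that we do not treat: refinements of the tree [1], infinite systems [11, 13], and tangles that are not profiles, for injective submodular order functions [2].

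Following Murota and Shioura [14], call $f$ *quasi-submodular* if
$$f(a\wedge b)\le f(a)\quad\text{or}\quad f(a\vee b)\le f(b)\qquad\text{for all }a,b\in U. \tag{Q}$$
Every submodular order function satisfies (Q). The function that is $0$ on $S=S^*$ and $1$ elsewhere satisfies (Q) exactly when $S$ is structurally submodular.

**Theorem A.** *Let $f$ be a quasi-submodular order function on a universe $U$, and let $\mathcal P$ be any non-empty set of profiles. If $\mathcal P$ has an efficient tree, then the procedure of Section 4 returns an efficient tree $N(\mathcal P)$ with the following properties.*

1. *It is canonical. If $(U',f',\mathcal P')$ is another such instance, and $\varphi\colon E(\mathcal P)\to E(\mathcal P')$ is a poset isomorphism that commutes with $^*$ and maps $\mathcal D(\mathcal P)$ onto $\mathcal D(\mathcal P')$, then $\varphi(N(\mathcal P))=N(\mathcal P')$.*
2. *It has at most $2|\mathcal P|-2$ unoriented separations.*

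The profiles may have different orders and need not be regular or robust. The universe need not be distributive. The bound in (2) is best possible whenever $|\mathcal P|$ is a power of two (Section 6).

Robustness is defined in Section 5. Together with the non-canonical existence argument of [10], Theorem A gives the following.

**Corollary B.** *If $f$ is quasi-submodular, every robust set of profiles has a canonical efficient tree. This applies to every set of profiles of one $U_k$, and to every set of profiles in the universe of subsets of a finite set.*

These results contain the canonical theorems of [7] and [9] in the table; see Section 5. The removal of robustness in Theorem A extends [7] even for graphs.

Our last result shows that (Q) cannot be weakened. Given $a,b$, let $\alpha\le\beta$ be the orders of $a$ and $b$, and let $\gamma\le\delta$ be the orders of $a\wedge b$ and $a\vee b$, each pair sorted. Call $a,b$ a *violation with pattern* $(\alpha,\beta,\gamma,\delta)$ if $\gamma>\alpha$ and $\delta>\beta$. Then (Q) says exactly that there are no violations.

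**Theorem C.** *Let $\alpha\le\beta$ and $\gamma\le\delta$ be any reals with $\gamma>\alpha$ and $\delta>\beta$. There are an order function $f$ on the subsets of a set $V$ with $|V|\le5$, and a robust set $\mathcal P$ of at most three profiles, such that:*

- *every violation has pattern $(\alpha,\beta,\gamma,\delta)$;*
- *$\mathcal P$ has an efficient tree;*
- *no efficient tree is invariant under the permutations of $V$ that preserve $f$ and $\mathcal P$.*

*Moreover, the nested set in [10, Theorem 1.4] cannot in general be chosen canonically.*

We take from [9] the ideas of peeling off leaves and of representing a leaf by combining its extremal separations. Two new difficulties arise. A profile need not orient the separations against which it is uncrossed; Lemmas 3 and 8 handle this. Also, a leaf cannot simply be deleted, since it may still have to be separated from other profiles at lower orders; Lemma 9 truncates it instead.

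## 3. An exchange lemma

In Sections 3–5, $f$ is quasi-submodular. Applying (Q) to $a$ and $b^*$ gives
$$f(a\setminus b)\le f(a)\quad\text{or}\quad f(b\setminus a)\le f(b). \tag{Q′}$$

We first recall the standard fish lemma.

**Lemma 1** [7, Lemma 2.1]. *If $a$ and $b$ cross, every separation nested with both is nested with all their corners.*

**Lemma 2.** *Let $x\in D(P,Q)$ and $z\in P$ with $z\le x$. Then $z\notin Q$. If also $f(z)\le f(x)$, then $z\in D(P,Q)$.*

*Proof.* We have $z\perp x^*\in Q$. So $z\in Q$ would give $z=x^*$ by (C), which is impossible as $z,x\in P$. If $f(z)\le f(x)$, then $Q$ orients $z$, so $z^*\in Q$ and $z\in D(P,Q)$. ∎

Say that a profile $P$ *avoids* $y$ if $y\notin P$ and $b\perp y$ for some $b\in P$. If $P$ orients $y$, this just means $y^*\in P$. The next lemma shows that avoidance can replace membership in (P). It is related to the results on strong profiles in [5]; its proof needs neither distributivity nor regularity.

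**Lemma 3.** *Let $P,Q$ be profiles, and let $a\in P$ and $y\in Q$ cross. If $P$ avoids $y$ and orients $a\setminus y$, then $a\setminus y\in P$.*

*Proof.* Put $z=a\setminus y$. If $P$ orients $y$, then $y^*\in P$ and (P) gives $z\in P$. So assume that $P$ does not orient $y$. Choose $b\in P$ maximal subject to $b\le y^*$. Then $f(b)<f(y)$ and $z\wedge b=a\wedge b$.

We claim that $P$ orients $a\wedge b$. Suppose not. By (Q) for $z$ and $b$, the profile $P$ then orients $d=z\vee b$. Note that $b\le d\le y^*$.

- If $d\in P$, then $d=b$ by maximality. So $z\le b$, and $a\wedge b=z$ is oriented by $P$, a contradiction.
- If $d^*\in P$, then $b=d^*$ by (C). So $y\perp b$ and $y\perp b^*$. As $f(b)<f(y)$, the profile $Q$ contains $b$ or $b^*$, and neither equals $y$. This contradicts (C) for $Q$.

This proves the claim, so $a\wedge b\in P$ by (P).

Now suppose $z^*\in P$. Since $a\wedge b\le z$, (C) gives $z^*=a\wedge b$. Hence $y\le z^*\le a$, although $a$ and $y$ cross. So $z\in P$. ∎

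**Lemma 4 (exchange).** *Let $a\in D(P,P')$ and $b\in D(Q,Q')$ cross. If $P$ avoids $b$ and $Q$ avoids $a$, then $a\setminus b\in D(P,P')$ or $b\setminus a\in D(Q,Q')$.*

*Proof.* By (Q′) and symmetry we may assume $f(a\setminus b)\le f(a)$. Then $a\setminus b\in P$ by Lemma 3, and Lemma 2 applies. ∎

## 4. Proof of Theorem A

### The procedure

Let $\mathcal D$ be a family of subsets of $U$ that is closed under $D\mapsto D^*$. Call $r\in\bigcup\mathcal D$ *peripheral* if every $D\in\mathcal D$ has an element $y$ with $r\le y$ or $r\le y^*$.

Start with $\mathcal D=\mathcal D(\mathcal P)$, and repeat the following round until $\mathcal D$ is empty.

1. For each $D\in\mathcal D$ that has a peripheral element, let $c(D)$ be the join of the minimal peripheral elements of $D$. Output $c(D)$ and $c(D)^*$.
2. Discard these sets $D$ and their inverses $D^*$. From every remaining set, delete all separations that cross a separation just output.

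Let $N(\mathcal P)$ be the total output.

### The inductive statement

If $P,Q$ are distinguishable and are contained in profiles $\bar P,\bar Q$ respectively, then
$$D(P,Q)=D(\bar P,\bar Q), \tag{1}$$
because $P$ and $Q$ already orient all separations of order at most $\kappa(P,Q)$. So passing to the inclusion-maximal members of $\mathcal P$ does not change $\mathcal D(\mathcal P)$. We may therefore assume that the members of $\mathcal P$ are pairwise distinguishable.

Call $W\subseteq U$ *closed* if $W=W^*$ and $W$ contains the corners of any two crossing elements of $W$. Put $D_W(P,Q)=D(P,Q)\cap W$, and let $\mathcal D_W(\mathcal P)$ be the family of these sets. We prove the following by induction on $|\mathcal P|$.

> **(∗)** If $W$ is closed and contains an efficient tree for $\mathcal P$, then the procedure started on $\mathcal D_W(\mathcal P)$ terminates. Its output is an efficient tree for $\mathcal P$, lies in $W$, and has at most $2|\mathcal P|-2$ unoriented separations.

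This is trivial for $|\mathcal P|=1$. Let $|\mathcal P|\ge2$ and fix $W$ as in (∗). We analyse the first round.

For $P\in\mathcal P$ put $\mu(P)=\max_{Q\ne P}\kappa(P,Q)$, and let $C_P$ be the set of peripheral elements of $\bigcup_{Q\neq P}D_W(P,Q)$. Call $P$ a *leaf* if $C_P\ne\emptyset$. For a leaf $P$, let $M_P$ be the set of minimal elements of $C_P$, and put $c_P=\bigvee M_P$. Directly from the definition,
$$r\in C_P,\quad r'\le r,\quad r'\in D_W(P,Q)\text{ for some }Q\quad\Longrightarrow\quad r'\in C_P. \tag{2}$$

**Lemma 5.** *There is a leaf. Moreover, if $r\in C_P$ and $Q\in\mathcal P\smallsetminus\{P\}$, then:*

(a) *$r\le x$ for some $x\in D_W(P,Q)$, and $Q$ avoids $r$;*

(b) *$r\in D_W(P,Q)$ if and only if $\kappa(P,Q)=\mu(P)$.*

*Proof.* Let $t$ be a minimal element of an efficient tree $T\subseteq W$. For every $y\in T$, nestedness and minimality give $t\le y$ or $t\le y^*$. So $t$ is peripheral, and there is a leaf.

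(a) Some $x\in D_W(P,Q)$ satisfies $r\le x$ or $r\perp x$. In the second case $r=x$ by (C). So $r\le x$ in either case. Now $r\perp x^*\in Q$, and $r\notin Q$ by Lemma 2.

(b) By (a) and Lemma 2, $f(r)\le\kappa(P,Q)$ implies $r\in D(P,Q)$. Hence $f(r)\ge\kappa(P,Q)$, with equality exactly when $r\in D(P,Q)$. This holds for all $Q\ne P$, with equality for at least one. So $f(r)=\mu(P)$, and (b) follows. ∎

Thus $D_W(P,Q)$ has a peripheral element exactly when $P$ is a leaf and $\kappa(P,Q)=\mu(P)$. In that case its set of peripheral elements is $C_P$. So the first round outputs the separations $c_P$ and their inverses.

**Lemma 6.** *Let $P$ be a leaf, and let $y\in D_W(Q,Q')$ be avoided by $P$, where $Q,Q'\in\mathcal P$.*

(a) *For each $r\in M_P$, either $y\perp r$ or $y$ crosses $r$. In both cases $y\setminus r$ lies in $D_W(Q,Q')$ and is avoided by $P$.*

(b) *$y\setminus c_P\in D_W(Q,Q')$. It is nested with every separation that is nested with $y$ and with all elements of $M_P$.*

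*Proof.* (a) As $y\notin P$, we have $Q\ne P$. So $Q$ avoids $r$ by Lemma 5.

Suppose first that $y$ and $r$ are nested. We show that each of the three other ways of being nested implies $y\perp r$.

- Let $r\le y$. Take $b\in P$ with $b\perp y$. Then $b\perp r$, so $b=r$ by (C), and $r\perp y$.
- Let $y\le r$. The same argument applies with $Q$ in place of $P$, since $Q$ contains $y$ and avoids $r$.
- Let $y^*\le r$. If $Q'\ne P$, Lemma 5(a) gives $x\in D(P,Q')$ with $r\le x$. Then $y^*\perp x^*$ and both lie in $Q'$, so $y=x\in P$, a contradiction. Hence $Q'=P$. Now $y^*\in C_P$ by (2), so $y^*=r$ by minimality, and $y\perp r$.

So in the nested case $y\setminus r=y$.

Suppose next that $y$ and $r$ cross, so their corners lie in $W$. Let $r\in D_W(P,P')$. Since $r\setminus y<r$, minimality and (2) give $r\setminus y\notin D(P,P')$. Lemma 4 therefore gives $y\setminus r\in D_W(Q,Q')$.

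It remains to show that $P$ avoids $y'=y\setminus r$. Any $b\in P$ with $b\perp y$ satisfies $b\perp y'$. If $y'\in P$, then $P$ orients $y$, because $f(y)=f(y')$. Then $y^*\in P$, and (C) gives $y'=y^*$. This is impossible since $y,y'\in Q$.

(b) With $M_P=\{r_1,\dots,r_n\}$ we have $y\setminus c_P=(\cdots(y\setminus r_1)\cdots)\setminus r_n$. Apply (a) $n$ times. Each step either changes nothing or takes a corner of two crossing separations, so Lemma 1 gives the assertion about nestedness. ∎

**Lemma 7.** *If $P$ is a leaf and $\kappa(P,Q)=\mu(P)$, then $c_P\in D_W(P,Q)$. If $P,R$ are distinct leaves, then $c_P\perp c_R$.*

*Proof.* Let $r\in M_P$. By Lemma 5(b), $r^*\in D_W(Q,P)$, and $P$ avoids $r^*$. By Lemma 6(b), $c_P^*=r^*\setminus c_P\in D_W(Q,P)$.

Now let $r\in M_P$ and $s\in M_R$. By Lemma 5(a), $P$ avoids $s$. By Lemma 6(a) and (2), $s\setminus r\in C_R$. Minimality of $s$ gives $s\le r^*$. As $r$ and $s$ were arbitrary, $c_R\le c_P^*$. ∎

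Let $W'$ be the set of elements of $W$ that are nested with every $c_P$. It is closed by Lemma 1. We next move an efficient tree into $W'$, by an operation modelled on the shifting of Diestel and Oum [8]. This tree only certifies that the induction can continue, so the choices made here do not affect the output.

**Lemma 8.** *$W'$ contains an efficient tree for $\mathcal P$.*

*Proof.* We treat the leaves one at a time. Let $T\subseteq W$ be an efficient tree that is nested with $c_R$ for all leaves $R$ treated so far. Let $P$ be the next leaf.

*Step 1: for every $y\in T$, the profile $P$ avoids $y$ or $y^*$.*

This is clear if $P$ orients $y$. Otherwise let $y\in D(Q,Q')$. Then $P\ne Q$, so there is an $x\in T\cap D(P,Q)$. Since $P$ orients $x$ but not $y$, we have $f(x)<f(y)=\kappa(Q,Q')$. Hence $x^*\in Q\cap Q'$. By (C) for $Q$ and $Q'$, neither $y\le x$ nor $y^*\le x$. As $T$ is nested, $x\perp y$ or $x\perp y^*$, as required.

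Fix a linear extension $\preceq$ of $\le$. Form $O\subseteq T$ by choosing from each pair $\{y,y^*\}$ a member avoided by $P$, taking the $\preceq$-smaller one if both are avoided.

*Step 2: any $y_1,y_2\in O$ are comparable or satisfy $y_1\perp y_2$.*

Suppose not. Since they are nested, $y_1^*\le y_2$, or equivalently $y_2^*\le y_1$. Take $b_i\in P$ with $b_i\perp y_i$. Then
$$b_1\le y_1^*\le y_2\le b_2^*,$$
so $b_1=b_2=:b$ by (C). Hence $b$ lies below all of $y_1,y_1^*,y_2,y_2^*$.

If $P$ oriented $y_1$, then $y_1^*\in P$, and (C) would give $y_1^*=b\le y_2^*$, making $y_1$ and $y_2$ comparable. So $P$ does not orient $y_1$, and by symmetry it does not orient $y_2$. Thus $P$ avoids all four separations. The choice of $O$ now gives
$$y_1\prec y_1^*\preceq y_2\prec y_2^*\preceq y_1,$$
a contradiction.

*Step 3: the new tree.*

Let $T'$ consist of the separations $y\setminus c_P$ with $y\in O$, and their inverses. The map $y\mapsto y\setminus c_P$ preserves both $\le$ and $\perp$, so $T'$ is nested by Step 2. By Lemma 6(b), $y\setminus c_P$ lies in every set $D_W(Q,Q')$ that contains $y$. So $T'\subseteq W$ is an efficient tree, and it is clearly nested with $c_P$.

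For an earlier leaf $R$, the separation $c_R$ is nested with $T$, and with $M_P$ by Lemma 7. So it is nested with $T'$ by Lemma 6(b). ∎

For a leaf $P$ put $P^-=\{a\in P:f(a)<\mu(P)\}$, which is a profile of $U_{\mu(P)}$. For the other $P\in\mathcal P$ put $P^-=P$. Let $\mathcal P^-$ be the set of inclusion-maximal members of $\{P^-:P\in\mathcal P\}$.

**Lemma 9.** *We have $\mathcal D(\mathcal P^-)\subseteq\mathcal D(\mathcal P)$, and the family left after the first round is $\mathcal D_{W'}(\mathcal P^-)$. The number of leaves is at most $2(|\mathcal P|-|\mathcal P^-|)$.*

*Proof.* The set $D_W(P,Q)$ is kept exactly when $\kappa(P,Q)<\mu(R)$ for each leaf $R\in\{P,Q\}$. This holds exactly when $P^-$ and $Q^-$ are distinguishable. The first two assertions now follow from (1).

For each $P\in\mathcal P$ choose $\pi(P)\in\mathcal P^-$ containing $P^-$. If $P^-\in\mathcal P^-$, then necessarily $\pi(P)=P^-$. So $\pi$ is surjective. We claim that every leaf $P$ lies in a fibre of size at least two.

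- If $P^-\notin\mathcal P^-$, then $\pi(P)=Q^-=\pi(Q)$ for some $Q\ne P$.
- If $P^-\in\mathcal P^-$, choose $Q$ with $\kappa(P,Q)=\mu(P)$. Then $P$ and $Q$ agree below order $\mu(P)$, and $\mu(P)\le\mu(Q)$. So $P^-\subseteq Q^-$, with equality by maximality. Hence $\pi(P)=\pi(Q)$.

A fibre of size $m$ therefore contains at most $2(m-1)$ leaves. Summing over the fibres gives the bound. ∎

### Completing the proof

Since there is a leaf, $1\le|\mathcal P^-|<|\mathcal P|$. Intersecting the tree of Lemma 8 with $E(\mathcal P^-)$ gives an efficient tree for $\mathcal P^-$ in $W'$. So (∗) applies to $\mathcal P^-$ and $W'$. By Lemma 9, the later rounds output an efficient tree $N'\subseteq W'$ for $\mathcal P^-$.

The total output is $N'\cup\{c_P,c_P^*:P\text{ a leaf}\}$. By Lemma 7 and the definition of $W'$, it is nested and lies in $W\cap E(\mathcal P)$. It meets the sets discarded in the first round by Lemma 7, and $N'$ meets the others. Its number of unoriented separations is at most
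$$2(|\mathcal P|-|\mathcal P^-|)+2|\mathcal P^-|-2=2|\mathcal P|-2 .$$
This proves (∗). Taking $W=U$ gives everything in Theorem A except canonicity.

For canonicity, note that each join $c(D)$ lies in $E(\mathcal P)$. It is therefore the least upper bound of the same elements in the poset $E(\mathcal P)$. Every other step is also expressed in terms of this poset, its involution and the current family. So $\varphi$ commutes with every round. ∎

**Remark.** The procedure decides in time polynomial in $|U|+|\mathcal P|$ whether an efficient tree exists. Run it, reject if some round has no peripheral separation, and otherwise test the output.

## 5. Consequences

### Robust sets

Call $\mathcal P$ *robust* if the following holds for all $P,P',Q,Q'\in\mathcal P$.

> If $a\in D(P,P')$ and $b\in D(Q,Q')$ cross, $a^*\in Q\cap Q'$, and both $b\setminus a$ and $b^*\setminus a$ have order greater than $f(b)$, then $P$ contains $a\wedge b$ or $a\wedge b^*$.

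This is modelled on the robustness conditions of [7, 10]. In this situation (Q′) gives
$$f(a\wedge b)\le f(a)\quad\text{and}\quad f(a\wedge b^*)\le f(a), \tag{3}$$
so $P$ orients both corners. Hence $\mathcal P$ is robust in each of the following cases.

- *All its members are profiles of the same $U_k$.* Then $P$ contains $b$ or $b^*$, and (P) applies.
- *$U$ is the universe of subsets of a set.* The meet of $(a\wedge b)^*$ and $(a\wedge b^*)^*$ is then $a^*$, so by (P) they cannot both lie in $P$.
- *$f$ is submodular and each profile is robust in the sense of [7].* The inequalities (3) are then strict, and the conclusion is that definition of robustness.

We use the splinter lemma of Elbracht, Kneip and Teegen [10, Lemma 1.5].

> Let $A_1,\dots,A_n$ be non-empty sets of unoriented separations in a universe. Suppose that whenever $a\in A_i\smallsetminus A_j$ and $b\in A_j\smallsetminus A_i$ cross, one of their corners lies in $A_i\cup A_j$. Then one can choose an element from each $A_i$ so that the chosen elements are nested.

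*Proof of Corollary B.* By Theorem A it suffices to find some efficient tree. We argue as in [10], applying the splinter lemma to the unoriented versions of the sets $D(P,Q)$.

Let $a\in D(P,P')$ and $b\in D(Q,Q')$ be a crossing pair as in that lemma, with $f(a)\le f(b)$. Both $Q$ and $Q'$ orient $a$. They do so in the same way, since otherwise $a$ or $a^*$ would lie in $D(Q,Q')$. After possibly inverting $a$ and exchanging $P$ with $P'$, we have $a^*\in Q\cap Q'$.

If $f(b\setminus a)\le f(b)$, then $b\setminus a\in D(Q,Q')$ by (P) and Lemma 2. Likewise, if $f(b^*\setminus a)\le f(b)$, then $b^*\setminus a\in D(Q',Q)$. Otherwise robustness, (3) and Lemma 2 put $a\wedge b$ or $a\wedge b^*$ in $D(P,P')$. So the splinter lemma applies. ∎

The hypothesis of Theorem A is strictly weaker than robustness, even for graphs.

**Example.** Take cliques $K_1,K_2,K_3$ of size $20$ with $|K_1\cap K_2|=5$, $|K_2\cap K_3|=6$ and $K_1\cap K_3=\emptyset$. Add a vertex $v$ with two neighbours in $K_1\smallsetminus K_2$ and two in $K_2\smallsetminus(K_1\cup K_3)$. Let $V$ be the vertex set, and let $X$ consist of $v$ and its neighbours. Use the usual vertex separations $(A,B)$, of order $|A\cap B|$.

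Let $Q$ and $Q'$ consist of the separations of order at most $6$ with $K_1\subseteq A$ and $K_3\subseteq A$ respectively. Let $P$ consist of those of order at most $4$ with $X\subseteq A$. These are profiles; for $P$, use that deleting $v$ leaves a $5$-connected graph.

We have $\kappa(Q,Q')=6$ and $D(P,Q)=D(P,Q')=\{a\}$, where $a=(X,V-v)$. For $b=(K_1+v,\ (K_2\cup K_3)+v)\in D(Q,Q')$, both $b\setminus a$ and $b^*\setminus a$ have order $7$. Neither $a\wedge b$ nor $a\wedge b^*$ lies in $P$, so $\{P,Q,Q'\}$ is not robust. Nevertheless $a$ and $((K_1\cup K_2)+v,\ K_3)$, with their inverses, form an efficient tree.

### The earlier canonical theorems

Under the hypotheses of [7, Theorem 3.6], $f$ satisfies (Q), and an efficient tree exists by the non-canonical argument in [10]. Theorem A makes it canonical.

For [9, Theorem 2], let $f$ be $0$ on the structurally submodular system $S$ and $1$ elsewhere, and apply Corollary B to the given profiles of $U_1=S$.

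The universe-free version [9, Theorem 3] also follows. There $S$ is a poset with an order-reversing involution, and $\mathcal P$ is a set of orientations of $S$ satisfying (C). The hypothesis is that, for crossing $a,b$, one of the pairs $\{a,b\}$ and $\{a^*,b^*\}$ has an infimum in $S$ that lies in every $P\in\mathcal P$ containing that pair.

Let $L$ be the Dedekind–MacNeille completion of $S$. It is a finite universe that contains $S$ and preserves its existing infima and suprema [12, Theorem 3.1]. Put $U=L\times2^{\mathcal P}$ and $A_s=\{P\in\mathcal P:s\in P\}$, and let
$$\tilde S=\{(s,A_s):s\in S\}\ \cup\ \bigl(L\times\{\emptyset,\mathcal P\}\bigr).$$
This set is closed under the involution. We check that it is structurally submodular. Pairs involving an element of $L\times\{\emptyset,\mathcal P\}$ are immediate. For distinct $a,b\in S$, up to exchanging them or inverting both, one of the following holds.

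- $a\perp b$. Then $A_a\cap A_b=\emptyset$ by (C), so the meet lies in $\tilde S$.
- $a\le b\ne a^*$. Then $A_a\subseteq A_b$ by (C), so the two elements are comparable.
- $a$ and $b$ cross and have an infimum $c$ as in the hypothesis. Then $c\notin\{a^*,b^*\}$, so $A_c=A_a\cap A_b$, and the meet is $(c,A_c)$.

The sets $\tilde P=\{(x,A)\in\tilde S:P\in A\}$ are profiles of $\tilde S$. Apply Corollary B and project to the first coordinate. This gives a nested subset of $S$ distinguishing $\mathcal P$. It is canonical, because an isomorphism of pairs $(S,\mathcal P)$ induces a map $\varphi$ as in Theorem A.

## 6. Sharpness

In the universe of subsets of $V$, let $P_v=\{A\subseteq V:v\in A\}$. This is a profile of the whole universe for every order function, and any set of such profiles is robust.

*Proof of Theorem C.* We write $12$ for $\{1,2\}$, and so on. Complementary sets receive the same order, and corners are listed up to complementation.

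In both constructions all orders lie in $[\alpha,\delta]$, and $f(\emptyset)=\alpha$. Two nested sets are comparable, or have meet $\emptyset$, or have join $V$, so they never form a violation. Nor does a pair containing a set of order $\delta$. Hence only crossing pairs of sets of order less than $\delta$ need checking.

*Case 1: $\alpha=\beta$.* Let $V=\{1,2,3,4\}$. Give order $\alpha$ to $\emptyset,2,4,12,14$, order $\gamma$ to $1$, and order $\delta$ to $3$ and $13$.

The only pair to check is $12,14$. Its opposite corners $2,4$ give no violation, and its opposite corners $1,3$ give the prescribed pattern.

For $\mathcal P=\{P_1,P_3\}$ we have $D(P_1,P_3)=\{12,14\}$. Either set gives an efficient tree. But they cross, and they are exchanged by the transposition $(2\,4)$, which preserves $f$ and $\mathcal P$. So no efficient tree is invariant.

*Case 2: $\alpha<\beta$.* Let $V=\{1,\dots,5\}$. Give order $\alpha$ to $\emptyset,2,4,23,34,15$, order $\beta$ to $12$ and $45$, order $\gamma$ to $3$, and order $\delta$ to all other bipartitions. The reflection $\rho\colon i\mapsto6-i$ preserves $f$. Up to $\rho$ there are three pairs to check.

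| Pair (orders) | Opposite corners (orders) | Other opposite corners (orders) |
|---|---|---|
| $23,\,34\ \ (\alpha,\alpha)$ | $2,\,4\ \ (\alpha,\alpha)$ | $15,\,3\ \ (\alpha,\gamma)$ |
| $15,\,12\ \ (\alpha,\beta)$ | $2,\,5\ \ (\alpha,\delta)$ | $34,\,1\ \ (\alpha,\delta)$ |
| $23,\,12\ \ (\alpha,\beta)$ | $2,\,45\ \ (\alpha,\beta)$ | $3,\,1\ \ (\gamma,\delta)$ |

Only the last entry is a violation, and it has the prescribed pattern.

Let $\mathcal P=\{P_1,P_3,P_5\}$. Then
$$D(P_1,P_5)=\{12,123\},\qquad D(P_3,P_1)=D(P_3,P_5)=\{23,34,234\}.$$
So $12$ and $34$, with their complements, form an efficient tree.

Every efficient tree contains $12$ or $45=123^*$, so a $\rho$-invariant one contains both. But $23$ and $234$ cross $12$, and $34$ crosses $45$. An invariant tree would thus miss $D(P_3,P_1)$, so none exists.

*Compatible sequences.* A sequence $S_1\subseteq\dots\subseteq S_n$ of structurally submodular systems is *compatible* [10] if, for $a\in S_i$ and $b\in S_j$ with $i\le j$, two of the four corners lie in $S_i$ or three lie in $S_j$.

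Take Case 2 with $(\alpha,\beta,\gamma,\delta)=(1,2,2,3)$, and put $S_i=\{A:f(A)\le i\}$ for $i=1,2,3$. Let $a\in S_i$ and $b\in S_j$ with $i\le j$. A pair of opposite corners that gives no violation has one member in $S_i$ or both in $S_j$. If a violation occurs, then $j\geq 2$, and the last row of the table shows that three corners lie in $S_2$.

So each $S_i$ is structurally submodular and the sequence is compatible. The profiles in $\mathcal P$ orient the whole universe, so they are robust in the sense of [10] as well. Thus [10, Theorem 1.4] applies, but its nested set cannot be chosen $\rho$-invariant. ∎

If we lower $f(3)$ to $\alpha$ in Case 2, then (Q) holds, and our procedure outputs $3$, $12$, $45$ and their complements. No strictly increasing rescaling makes this function submodular, since the last row of the table then has corners of orders $\alpha,\delta$ for a pair of orders $\alpha,\beta$.

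**The size bound.** Let $V$ be the vertex set of a complete binary tree of height $h\ge1$. Give weight $i$ to the edges between depths $i-1$ and $i$. Let $f(A)$ be the total weight of the edges leaving $A$; this function is submodular. Let $\mathcal P$ consist of the profiles $P_v$ of the $2^h$ vertices at depth $h$.

Consider an inner vertex $u$ and two vertices at depth $h$ below different children of $u$. The minimum cuts between them are exactly the two single edges from $u$ to its children. These two cuts are exchanged by an automorphism preserving $f$ and $\mathcal P$. So a canonical efficient tree contains the cut of every edge, and there are $2^{h+1}-2=2|\mathcal P|-2$ edges.
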